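\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
\newcommand{\ical}{\mathcal I}
\newcommand{\ncal}{\mathcal N}
\newcommand{\vcal}{\mathcal V}
\newcommand{\bbb}{\mathbb B}
\newcommand{\cbb}{\mathbb C}
\newcommand{\ebb}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fn}{\operatorname{Fn}}
\newcommand{\nwd}{\operatorname{nwd}}

\begin{document}

\title[$\dcal$-forced spaces]{A short construction of $\dcal$-forced spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

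\begin{abstract}
We give a short proof of the full existence theorem for $\dcal$-forced
dense subspaces of Cantor cubes, due to Juh\'asz, Soukup and
Szentmikl\'ossy. The ideal of nowhere dense sets is chosen in advance by
Zorn's lemma, and the space is then defined by one formula. For
completeness we also deduce their negative solution of the
Ceder--Pearson problem.
\end{abstract}

\maketitle

\section{Introduction}

A space with $\mu$ pairwise disjoint dense subsets is called
\emph{$\mu$-resolvable}; the case $\mu=2$ goes back to Hewitt \cite{He}.
Ceder and Pearson \cite{CP} asked whether an $\omega$-resolvable space
$X$ has to be $\Delta(X)$-resolvable, where $\Delta(X)$ is the least
size of a non-empty open set in $X$. Juh\'asz, Soukup and
Szentmikl\'ossy \cite{JSS} gave Tychonov counterexamples in ZFC. These,
and many other examples (see also \cite{JShS}), come from their main
theorem \cite[3.3]{JSS}. It alters an independent family of partitions
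so that the members of a given family $\dcal$ stay dense, while every
dense set contains one that is patched together from members of $\dcal$.

The only proof of the full theorem that we know of is the original one.
It has two stages. First some partitions are altered to make the sets of
size less than $\kappa$ closed, $\kappa$ being the size of the space.
Then a recursion of length $2^\kappa$ examines the remaining sets one at
a time. The topology changes along the way, so coordinates must be
protected against later changes, and the density of the members of
$\dcal$ must be proved again after each change.

The closest argument to ours is the $\mathcal{KID}$ expansion, developed
independently of \cite{JSS} by Hu \cite{Hu} and by Comfort and Hu
\cite[section 2]{CH}. It refines a topology while preserving a partition
into dense, $\kappa$-resolvable sets. Comfort and Hu first select, by a
greedy recursion, a maximal family of sets to be made closed discrete,
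and then alter all their partitions simultaneously
\cite[2.2, 2.9, 2.11]{CH}. We use the same order of steps. Their argument
does not treat an arbitrary $\dcal$, and it too needs a preliminary stage
for the small sets \cite[1.6]{CH}. In both papers that stage supplies
spare partitions, which are used later to show that certain non-empty
sets have size $\kappa$; see \cite[2.5(c)]{CH}.

Our simplification is to put the small sets into an ideal \emph{before}
making it maximal, and then to compute modulo that ideal. The preliminary
stage and the argument with spare partitions both disappear. There is no
recursion, no intermediate topology and no coordinate to protect, and
nothing is needed about how the members of $\dcal$ intersect. The formula
that alters a single partition is not new: it occurs in both \cite{JSS}
and \cite{CH}, and the latter credits the device to Eckertson \cite{E}.
Our use of Zorn's lemma is modelled on the classical way of making a
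topology submaximal by adjoining a maximal filter of dense sets.

Section \ref{sc:forced} recalls the notion of a $\dcal$-forced space,
and section \ref{sc:main} proves the theorem. Neither relies on any
quoted result other than Zorn's lemma. In section \ref{sc:appl} we
derive the counterexamples to the Ceder--Pearson problem.

We end the introduction with some terminology. An \emph{ideal} on a set
is a non-empty family of its subsets, possibly all of them, closed under
subsets and finite unions. The nowhere dense subsets of a space $X$ form
the ideal $\ncal(X)$, and $\nwd(X)$ is the least size of a subset of $X$
not in $\ncal(X)$. We call $X$ \emph{NODEC} if each member of $\ncal(X)$
is closed; each member is then discrete as well. A set is
\emph{$\kappa$-dense} if it has at least $\kappa$ points in each
non-empty open set. A space is \emph{crowded} if it is non-empty and has
no isolated point, and \emph{hereditarily $\mu$-resolvable} if its
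crowded subspaces are all $\mu$-resolvable. It is
\emph{$\lambda$-extraresolvable} if it has $\lambda$ dense subsets with
pairwise nowhere dense intersections. This is weaker than being
$\lambda$-resolvable.

\section{$\dcal$-forced spaces}\label{sc:forced}

Throughout this section $\dcal$ is a family of dense subsets of a space
$X$. The material comes from \cite[section 2]{JSS}; we supply the short
proofs.

\begin{definition}
A \emph{$\dcal$-piece} is a set $D\cap U$ with $D\in\dcal$ and $U$ open
and non-empty. If $\vcal$ is a disjoint family of non-empty open sets
and $D_V\in\dcal$ for $V\in\vcal$, then
\[
\bigcup\{V\cap D_V:V\in\vcal\}
\]
is a \emph{partial $\dcal$-mosaic} on $\vcal$. It is a
\emph{$\dcal$-mosaic} if $\vcal$ is maximal, that is, if $\bigcup\vcal$
is dense. The space $X$ is \emph{$\dcal$-forced} if each of its dense
subsets contains a $\dcal$-mosaic.
\end{definition}

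Observe that a piece $D\cap U$ is dense in $U$, and so is somewhere
dense. Pieces can be assembled in the usual way.

\begin{lemma}\label{lm:glue}
If each non-empty relatively open subset of $S\subset X$ contains a
$\dcal$-piece, then $S$ contains a partial $\dcal$-mosaic on some
$\vcal$ with $S\subset\overline{\bigcup\vcal}$.
\end{lemma}

\begin{proof}
Among the non-empty open sets $V$ such that $V\cap D_V\subset S$ for
some $D_V\in\dcal$, take a maximal disjoint family $\vcal$, and put
$W=\bigcup\vcal$. If $S\setm\overline W$ were non-empty, it would
contain a piece $D\cap U$. The open set $U\cap W$ would miss $D$, hence
be empty, and $U$ could be added to $\vcal$.
\end{proof}

\begin{fact}\label{f:piece}
The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is $\dcal$-forced;
\item each subset of $X$ is nowhere dense or contains a $\dcal$-piece.
\end{enumerate}
\end{fact}

\begin{proof}
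Under (ii), lemma \ref{lm:glue} applies to every dense $S$ and gives a
mosaic. Under (i), suppose that $U\subset\overline S$ with $U$ open and
non-empty. The dense set $S\cup(X\setm U)$ contains a mosaic on some
$\vcal$. Any $V\in\vcal$ that meets $U$ gives a piece
$D_V\cap V\cap U\subset S$.
\end{proof}

\section{The Main Theorem}\label{sc:main}

Let $\kappa$ be an infinite cardinal and let
$\bbb=\{\langle B^0_\xi,B^1_\xi\rangle:\xi<2^\kappa\}$ be a family of
\emph{$2$-partitions} of $\kappa$, so that
$B^1_\xi=\kappa\setm B^0_\xi$. The letter $\eps$ always denotes a member
of $\fn(2^\kappa,2)$, the set of finite partial functions from
$2^\kappa$ to $2$. The sets
\[
\bbb[\eps]=\bigcap\{B_\xi^{\eps(\xi)}:\xi\in\dom\eps\},
\qquad \bbb[\emptyset]=\kappa,
\]
form a base of a zero-dimensional space $X_\bbb$ on $\kappa$. We call
$\bbb$ \emph{$\kappa$-independent} if all these sets have size $\kappa$,
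and \emph{separating} if any two points lie on different sides of one of
its partitions.

\begin{mtheorem}[{\cite[3.3]{JSS}}]\label{tm:main}
Let $\kappa$ be an infinite cardinal,
$\bbb=\{\langle B^0_\xi,B^1_\xi\rangle:\xi<2^\kappa\}$ a
$\kappa$-independent family of $2$-partitions of $\kappa$, and $\dcal$ a
non-empty family of $\kappa$-dense subsets of $X_\bbb$. Let
$J\subset 2^\kappa$ satisfy $|2^\kappa\setm J|=2^\kappa$. Then some
separating, $\kappa$-independent family
$\cbb=\{\langle C^0_\xi,C^1_\xi\rangle:\xi<2^\kappa\}$ of $2$-partitions
of $\kappa$ has these properties:
\begin{enumerate}[(1)]
\item the members of $\dcal$ are $\kappa$-dense in $X_\cbb$, whence
$\Delta(X_\cbb)=\kappa$;
\item $X_\cbb$ is $\dcal$-forced;
\item $[\kappa]^{<\kappa}\subset\ncal(X_\cbb)$, that is,
$\nwd(X_\cbb)=\kappa$;
\item $X_\cbb$ is NODEC;
\item $C^i_\xi=B^i_\xi$ for all $\xi\in J$ and $i<2$.
\end{enumerate}
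\end{mtheorem}

\begin{proof}
Call an ideal on $\kappa$ \emph{admissible} if none of the sets
$D\cap\bbb[\eps]$ with $D\in\dcal$ belongs to it. These sets have size
$\kappa$, so $[\kappa]^{<\kappa}$ is admissible. The union of a non-empty
chain of admissible ideals is an admissible ideal. Hence Zorn's lemma
gives a maximal admissible ideal $\ical\supset[\kappa]^{<\kappa}$.

There are at most $2^\kappa$ pairs $\langle A,\alpha\rangle$ with
$A\in\ical$ and $\alpha\in\kappa\setm A$. Give each pair its own index
$\xi\in2^\kappa\setm J$, and for that index put
\[
C^0_\xi=(B^0_\xi\cup A)\setm\{\alpha\},\qquad
C^1_\xi=\kappa\setm C^0_\xi .
\]
Leave the other partitions as they are. This defines $\cbb$, and (5)
holds.

Here $C^1_\xi$ contains $\alpha$ and misses $A$. Taking singletons for
$A$ shows that $\cbb$ is separating, and in general we see that
\begin{equation}\tag{a}
\text{every member of $\ical$ is closed in $X_\cbb$.}
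\end{equation}
A partition is changed only within a set $A\cup\{\alpha\}\in\ical$, and
each $\eps$ is finite, so
\begin{equation}\tag{b}
\cbb[\eps]\bigtriangleup\bbb[\eps]\in\ical\quad\text{for all }\eps.
\end{equation}

By (b) and admissibility, $D\cap\cbb[\eps]\notin\ical$ for all
$D\in\dcal$ and all $\eps$. In particular $|D\cap\cbb[\eps]|=\kappa$.
As $\dcal\ne\emptyset$, this gives (1) and the $\kappa$-independence of
$\cbb$, and shows that no $\cbb[\eps]$ is in $\ical$. So the members of
$\ical$ have empty interior, and by (a) they are nowhere dense. This
proves (3).

Now let $S\subset\kappa$ with $S\notin\ical$. The ideal
$\{T\subset\kappa:T\setm S\in\ical\}$ properly extends $\ical$, so some
$D\cap\bbb[\eps]$ with $D\in\dcal$ belongs to it. By (b),
\[
A=(D\cap\cbb[\eps])\setm S\in\ical .
\]
The set $U=\cbb[\eps]\setm A$ is open by (a), and non-empty because
$\cbb[\eps]\notin\ical$. Thus $S$ contains the $\dcal$-piece $D\cap U$,
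and (2) follows by fact \ref{f:piece}. Since pieces are somewhere dense,
we have also shown that $\ncal(X_\cbb)=\ical$. Hence (4) is just (a).
\end{proof}

\begin{remark}
The proof realizes \emph{every} maximal admissible ideal
$\ical\supset[\kappa]^{<\kappa}$ as $\ncal(X_\cbb)$. Maximality is also
necessary, in the following sense. Suppose that $\cbb$ is as in the
theorem and that (b) holds for $\ical=\ncal(X_\cbb)$. Then $\ical$ is
admissible, because the sets $D\cap\cbb[\eps]$ are somewhere dense. A
strictly larger ideal has some $D\cap\cbb[\eps]$ as a member, by fact
\ref{f:piece}, and so by (b) it is not admissible.
\end{remark}

\section{Applications to resolvability}\label{sc:appl}

Theorem \ref{tm:main} has the same hypotheses and conclusions as
\cite[3.3]{JSS}, so all the applications in that paper follow as before.
We prove the one that settles the Ceder--Pearson problem at every
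uncountable regular cardinal. The deduction is that of \cite{JSS},
slightly condensed.

Two textbook results are needed. By the Hewitt--Marczewski--Pondiczery
theorem \cite[2.3.15]{En}, for infinite $\kappa$ a product of at most
$2^\kappa$ spaces of density at most $\kappa$ has density at most
$\kappa$. By the $\Delta$-system lemma \cite[II.1.6]{Ku}, if $\lambda$
is regular and uncountable and $a_\gamma$ is finite for
$\gamma<\lambda$, then there are $K\in[\lambda]^\lambda$ and a set $r$
such that $a_\gamma\cap a_\delta=r$ for all distinct
$\gamma,\delta\in K$.

As in \cite{JSS}, a \emph{$\ccal(\kappa)$-space} is a NODEC space $X$
with $|X|=\nwd(X)=\Delta(X)=\kappa$ that embeds densely in the Cantor
cube $\{0,1\}^{2^\kappa}$. The space $X_\cbb$ of theorem \ref{tm:main}
is one. Indeed, send $\alpha$ to the point whose $\xi$th coordinate is
the $i$ with $\alpha\in C^i_\xi$. This map is one-to-one since $\cbb$ is
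separating, and the preimages of the basic open sets of the cube are
exactly the sets $\cbb[\eps]$, all of which are non-empty.

\begin{theorem}[{\cite[4.8]{JSS}}]\label{tm:limit}
Let $\lambda$ be an uncountable regular cardinal and let
$\kappa\ge\lambda$. Then some $\ccal(\kappa)$-space is hereditarily
$\mu$-resolvable for every $\mu<\lambda$, but is not
$\lambda$-extraresolvable.
\end{theorem}

\begin{proof}
Give each ordinal $\zeta$ the discrete topology. The product
\[
\{0,1\}^{2^\kappa}\times\prod_{0<\zeta<\lambda}\zeta
\]
has a dense subset of size at most $\kappa$. List it as
$\{\langle x_\alpha,y_\alpha\rangle:\alpha<\kappa\}$, repeating each
point $\kappa$ times, and define $\bbb$ by
$B^i_\xi=\{\alpha:x_\alpha(\xi)=i\}$. Let $\eta$ range over the finite
functions with $\dom\eta\subset\lambda\setm\{0\}$ and
$\eta(\zeta)<\zeta$ for $\zeta\in\dom\eta$, and put
$\ebb[\eta]=\{\alpha:\eta\subset y_\alpha\}$. Each set
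$\ebb[\eta]\cap\bbb[\eps]$ has size $\kappa$. So theorem \ref{tm:main}
applies to $\bbb$, the family $\dcal$ of all sets $\ebb[\eta]$, and
$J=\emptyset$. We show that the resulting space $X_\cbb$ works.

Let $0<\mu<\lambda$. Each $D=\ebb[\eta]$ contains $\mu$ disjoint members
of $\dcal$, namely $D^i=\ebb[\eta\cup\{\langle\zeta,i\rangle\}]$ for
$i<\mu$, where $\zeta\notin\dom\eta$ is fixed with
$\mu\le\zeta<\lambda$. Let $S\subset X_\cbb$ be crowded. Its non-empty
relatively open subsets are not discrete. By (4) they are somewhere
dense, so by (2) and fact \ref{f:piece} they contain pieces. Lemma
\ref{lm:glue} gives a partial mosaic
$\bigcup\{V\cap D_V:V\in\vcal\}\subset S$ with
$S\subset\overline{\bigcup\vcal}$. The sets
\[
\bigcup\{V\cap D_V^i:V\in\vcal\}\qquad(i<\mu)
\]
are disjoint subsets of $S$. Each is dense in $\bigcup\vcal$, and hence
in $S$.

Next let $S_\gamma$ be dense in $X_\cbb$ for $\gamma<\lambda$. By fact
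\ref{f:piece}, each $S_\gamma$ contains a set
$\ebb[\eta_\gamma]\cap\cbb[\eps_\gamma]$. Applying the $\Delta$-system
lemma twice, we may assume that the sets $\dom\eta_\gamma$ pairwise meet
in $r$ and the sets $\dom\eps_\gamma$ pairwise meet in $s$. There are
fewer than $\lambda$ possible pairs
$\langle\eta_\gamma\restriction r,\eps_\gamma\restriction s\rangle$, so
two indices $\gamma\ne\delta$ give the same pair. Then
$\eta_\gamma\cup\eta_\delta$ and $\eps_\gamma\cup\eps_\delta$ are
functions, and $S_\gamma\cap S_\delta$ contains the piece
\[
\ebb[\eta_\gamma\cup\eta_\delta]\cap\cbb[\eps_\gamma\cup\eps_\delta].
\]
Thus $S_\gamma\cap S_\delta$ is somewhere dense, and $X_\cbb$ is not
$\lambda$-extraresolvable.
\end{proof}

These spaces are zero-dimensional, Hausdorff and $\omega$-resolvable.
Since $\lambda\le\kappa=\Delta(X_\cbb)$, none of them is
$\Delta(X_\cbb)$-resolvable.

\end{document}
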